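\documentclass[aps,amssymb,amsmath,amsfonts]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Products of random matrices of finite size: Fuss--Catalan and Raney distributions with optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all real $p>1$ and $1/2\le r\le p$ we construct a product of independent $N\times N$ random matrices whose squared singular values follow the Raney distribution $W_{p,r}$. We find its level density for every $N$ and prove that the mean number of levels below any point differs from the Raney prediction by at most $13/6$. With high probability the actual number differs by $O(\log N)$, with an absolute constant. For $p=s+1$, $r=1$ this gives the Fuss--Catalan law for a product of $s$ Ginibre matrices with an error of the optimal order $1/N$, uniformly in $s$. For $r<1/2$ no product of this kind has the Raney limit, but one additional diagonal factor produces it.
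\end{abstract}

\maketitle

\section{Introduction}

Let $G_1,\dots,G_s$ be independent {\sl Ginibre matrices} of size $N$, with independent standard complex Gaussian entries. As $N\to\infty$, the squared singular values of $N^{-s/2}G_1\cdots G_s$ follow the {\sl Fuss--Catalan distribution} $P_s$. This is the member $W_{s+1,1}$ of the family of {\sl Raney distributions} $W_{p,r}$, $p>1$, $0<r\le p$, whose moments are $\frac{r}{pn+r}\binom{pn+r}{n}$ \cite{Ml10}. Penson and \.Zyczkowski \cite{PZ} used the inverse Mellin transform to compute $P_s$, and $W_{p,r}$ for integer parameters, in terms of hypergeometric functions. Their formula describes Ginibre products only at $N=\infty$, and they asked whether the other Raney distributions also arise from singular values of random matrices.

The limiting densities are now known for rational $p$ \cite{MPZ} and, in parametric form, for all real parameters \cite{FL}. Matrix models were found in special cases. These include $r=1$ with real $p$ \cite{FW}, $r=1/2$ with integer $2p$ \cite{NS}, and isolated points such as $(3,2)$ \cite{FL}. Equilibrium problems for further families are studied in \cite{FLZ}.

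At finite $N$, the singular values of Ginibre products form a determinantal process \cite{AKW} whose kernel is a double contour integral \cite{KZ}. Its local limits for fixed $s$ were found in \cite{LWZ}. For $s=1$ the mean distribution function converges at the rate $1/N$ \cite{GT}, and optimal rigidity of the levels is known \cite{LY}. For large $s$, non-asymptotic comparisons with the $s=\infty$ law were obtained for real Gaussian entries \cite{HP} and for general entries \cite{HJ}, in the latter case with accuracy $s^{-1/2}+(\log N/N)^{1/2}$.

In this work we realize every Raney distribution by a product of random matrices. For $r\ge1/2$, which covers all cases treated in \cite{PZ}, we obtain a Mellin formula for the density at finite $N$. We compare it with $W_{p,r}$ up to an error of optimal order, with a constant independent of all parameters. The main idea is to examine the spectrum only at half-integer quantiles. There the steepest descent contours are images of two diameters under a univalent map of the whole unit disc, so the Grunsky inequalities can replace asymptotic analysis.

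Section II treats Ginibre products and proves the basic estimate. Section III introduces the Raney ensembles and completes the proofs. Appendices A--C contain facts on univalent functions, the analysis of fluctuations and a comparison principle for saddle points.

\section{Fuss--Catalan distributions}

Let $\cN_X(x)$ be the number of eigenvalues of $X^\dagger X$ in $[0,x]$, and let $F_{p,r}(x)=\int_0^xW_{p,r}$. We write $\HH$ for the upper half-plane, $\DD$ for the unit disc and $C$ for absolute constants.

\begin{theorem}\label{t1}
Let $X=N^{-s/2}G_1\cdots G_s$ and $F=F_{s+1,1}$. For all $N,s\ge1$ and $\tau\ge0$,
\begin{gather}
\sup_x\,|\E\,\cN_X(x)-NF(x)|\le \tfrac{13}{6},\label{mean}\\
\mathbb P\Bigl(\sup_x|\cN_X(x)-NF(x)|>C\log(2N)+\tau\Bigr)\le e^{-\tau}.\label{rigid}
\end{gather}
\end{theorem}

This will be a special case of Theorem \ref{t2}. To prepare for both, we split a Ginibre matrix into simpler factors.

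\medskip\noindent{\it Elementary factors.}
For a positive integer $b$ put
\begin{equation}
T_b=\mathbf 1-(1-\sqrt\beta)\,ee^\dagger ,
\end{equation}
where $e$ is a uniform unit vector in $\mathbb C^N$ and $\beta$ is an independent Beta$(b,N)$ variable. Consider a product $Y=T_{b_n}\cdots T_{b_1}$ of $n>N$ independent factors, and set
\[
B(z)=\prod_{j=1}^n(z+b_j),\qquad R(z)=\frac{z(z-1)\cdots(z-N+1)}{B(z)} .
\]
Let $\Gamma$ encircle the points $-b_j$ counterclockwise within $\re z<0$. For $0\le k<N$ and $0<x<1$ define
\begin{equation}\label{qk}
q_k(x)=\frac1{2\pi i}\oint_\Gamma\frac{x^{-z-1}R(z)\,dz}{R'(k)(z-k)},
\qquad\text{so that}\qquad
\int_0^1x^zq_k(x)\,dx=\frac{R(z)}{R'(k)(z-k)} .
\end{equation}
In particular $\int_0^1x^jq_k=\delta_{jk}$ for $0\le j<N$. The eigenvalues of $Y^\dagger Y$ have the joint density
\begin{equation}\label{joint}
\frac1{N!}\det[x_i^{\,j}]\,\det[q_k(x_i)] .
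\end{equation}

Formulas of this type are known \cite{KKS,KK}, and we recall the proof by characters. For distinct integers $\ell_i\ge0$, let $\chi_\ell$ be the Schur polynomial $\det[x_i^{\ell_j}]/\det[x_i^{\,j}]$, normalized to equal one at the identity. It satisfies $\int\chi_\ell(A_1UA_2U^\dagger)\,dU=\chi_\ell(A_1)\chi_\ell(A_2)$ for Haar measure on $U(N)$, and (see e.g.\ \cite{GP})
\[
\chi_\ell(\beta,1,\dots,1)=\frac{(N-1)!}{(\beta-1)^{N-1}}\sum_i\frac{\beta^{\ell_i}}{\prod_{j\ne i}(\ell_i-\ell_j)} .
\]
Integration over $\beta$ gives $\E\chi_\ell(T_b^2)=\prod_{i=1}^N(b+i-1)/(b+\ell_i)$. Hence $\E\chi_\ell(Y^\dagger Y)=\prod_iB(i-1)/B(\ell_i)$. By Andr\'eief's identity, (\ref{joint}) has the same averages. They determine a symmetric signed measure on $[0,1]^N$, which proves (\ref{joint}).

The order of the factors is thus irrelevant. If the $b_j$ are $1,\dots,N'$ with $N'>N$, the $q_k$ span the same space as the functions $x^k(1-x)^{N'-N}$. Then (\ref{joint}) is the Jacobi ensemble, the law of the squared singular values of the $N\times N$ corner of a Haar matrix in $U(N+N')$ \cite{Fo10}. This corner, multiplied by $\sqrt{N+N'}$, tends in law to a Ginibre matrix as $N'\to\infty$. By the product rule for $\chi_\ell$, if each of $1,\dots,N'$ occurs $s$ times among the $b_j$, then
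\begin{equation}\label{gin}
(1+N'/N)^{s/2}\,Y\ \longrightarrow\ N^{-s/2}G_1\cdots G_s
\end{equation}
in the sense of the joint law of singular values.

\medskip\noindent{\it The estimate at half-integers.}
For $y\ge0$ put $\Phi(z)=e^{yz}R(z)$. On $\HH$ let $f=\log\Phi$, with the principal logarithm of each linear factor. Then
\begin{equation}\label{U}
U:=N-\frac{\im f}{\pi}=\mathcal P[V]-\frac{y\im z}{\pi},\qquad
V(\xi)=\#\{0\le j<N:j<\xi\}+\#\{j:-b_j>\xi\},
\end{equation}
where $\mathcal P$ denotes the Poisson integral.

\begin{lemma}\label{l1}
For each $k=0,\dots,N-1$ there is $y=y_k>0$ for which $U$ has a critical point $w\in\HH$ with $U(w)=k+\frac12$. The variable $Z_k=\cN_Y(e^{-y_k})$ satisfies
\begin{equation}\label{key}
|\E Z_k-k-\tfrac12|<\tfrac16,\qquad \E\, e^{\pm(Z_k-\E Z_k)}\le(2N)^C .
\end{equation}
\end{lemma}

The second inequality is proved in Appendix B. We prove the rest in three steps.

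\medskip\noindent{\it Step 1: the saddle point.}
The function $f'=y+\sum(z-j)^{-1}-\sum(z+b_j)^{-1}$ has a real zero between any two consecutive zeros of $R$, and between any two consecutive poles. Counting degrees, it has at most one zero in $\HH$, necessarily simple, and none if $y=0$. A path of finite length in $\mathbb C\setminus\{0\}$ can be lifted under $\Phi$ until the lift meets a critical point. Indeed, the lift cannot escape to infinity, because $f'\to y$ there if $y>0$, and $\Phi(\infty)=0$ if $y=0$.

Let $T_0=\max_{\re z\ge-1/2}|R|$. On the line $\re z=-\frac12$ we have $|\Phi|\le T_0$ for all $y\ge0$. Follow the curve that leaves $k$ upwards with $\Phi$ purely imaginary, until $|\Phi|=T_0+1$. It stays in $\HH$, and $U=k+\frac12$ along it.

Suppose that for no $y$ this curve meets a critical point. Then its endpoint is continuous in $y\ge0$ and never lies on the line. For $y=0$ it lies to the left of the line. For large $y$ we have $U<0$ on the upper half of the line, since $V$ is bounded and vanishes on $(-1,0)$, so the whole curve lies to the right. This contradiction yields $y_k$ and $w$.

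\medskip\noindent{\it Step 2: a univalent map.}
Multiply $\Phi$ by a real constant so that $\Phi(w)=i$. Near $\zeta=0$ define $h$, with $h(0)=w$ and $h'(0)\ne0$, by
\begin{equation}\label{h}
\Phi(h(\zeta))=i\sigma(\zeta),\qquad \sigma(\zeta)=\frac{1-\zeta^2}{1+\zeta^2}.
\end{equation}
For $0<|\zeta|<1$ the value $i\sigma(\zeta)$ is neither real nor equal to $i$. The continuation of $h$ along a radius therefore meets neither the real axis nor $w$, and $h$ extends to an analytic map $\DD\to\HH$. It is univalent. Indeed, $h(\zeta)=h(\zeta')$ with $\zeta'\ne\zeta$ forces $\zeta'=-\zeta$. Local invertibility of $\Phi$ would then make $h$ even, contrary to $h'(0)\ne0$.

On the images of the real and imaginary diameters $U=k+\frac12$, so $\im h$ is bounded there by (\ref{U}). At an end of the real diameter $\Phi\to0$, so $h$ tends to the zero $k$ or $\re h\to-\infty$. At an end of the imaginary diameter $\Phi\to\infty$, so $h$ tends to the pole $-b$ at which $V$ jumps across $k+\frac12$, or $\re h\to+\infty$. Near each of these four places $f$ is injective in $\HH$. Since $f(h(\zeta))=f(h(-\zeta))$, opposite ends go to different places. We fix the sign of $\zeta$ by $h(-1)=k$.

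The image of the real diameter and its mirror image form a contour $\Gamma_*$ around $(-\infty,k)$. The imaginary diameter similarly gives a contour $\Sigma_*$ around $(-b,\infty)$. We orient both counterclockwise. They cross only at $w$ and $\bar w$. As $h$ preserves orientation, it maps the upper half-disc inside $\Gamma_*$. Thus $h(i)=-b$, and the left half-disc is mapped inside $\Sigma_*$.

Let $\gamma$ be a smooth arc from $\bar w$ to $w$ inside both contours. We take it symmetric about the real axis, crossing it only at $-\frac12$, and entering $w$ along the image of the bisector of the second quadrant. Let $\Gamma_{\rm out}$ be the part of $\Gamma_*$ outside $\Sigma_*$. Since $\Phi$ decays exponentially to the left, $\Gamma$ may be replaced by $\Gamma_{\rm out}\cup\gamma$.

\medskip\noindent{\it Step 3: the mean.}
Let $u$ and $v$ be the sums of the principal parts of $1/\Phi$ and $\Phi$. Then $\tilde u=1/\Phi-u$ and $\tilde v=\Phi-v$ are entire. The Cauchy integrals
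\[
\cU(z)=\frac1{2\pi i}\int_{\Sigma_*}\frac{dz'}{\Phi(z')(z'-z)},\qquad
\cV(z)=\frac1{2\pi i}\int_{\Gamma_*}\frac{\Phi(z')\,dz'}{z'-z}
\]
equal $\tilde u,\tilde v$ inside their contours and $-u,-v$ outside. By (\ref{qk}) and (\ref{joint}),
\[
\E Z_k=\sum_j\int_0^{e^{-y}}x^jq_j\,dx=-\frac1{2\pi i}\oint_\Gamma u\,d\Phi
=-\frac1{2\pi i}\int_\gamma\frac{d\Phi}{\Phi}+\frac1{2\pi i}\int_{\Gamma_*}\cU\,d\Phi .
\]
Here we wrote $-u=\tilde u-1/\Phi$ on $\gamma$ and moved the term with $\tilde u$ onto $\Gamma_*$. The first term on the right equals $U(w)-U(-\frac12)=k+\frac12$. By symmetry the second equals $\pi^{-1}\int_{-1}^1\re\cU(h(\zeta))\,d\sigma(\zeta)$.

Introduce two analytic functions on $\DD^2$,
\begin{equation}\label{L}
L(\zeta,\omega)=\log\frac{h(\zeta)-h(\omega)}{\zeta-\omega},\qquad
L^*(\zeta,\omega)=\log\bigl(h(\zeta)-\overline{h(\bar\omega)}\bigr).
\end{equation}
Since $1/\Phi(h(i\eta))=-i\sigma(\eta)$, integration by parts, justified by (\ref{koebe}), gives
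\begin{equation}\label{Uh}
\cU(h(\zeta))=-\frac1{2\pi}\int_{-1}^1\frac{\sigma(\eta)\,d\eta}{\eta+i\zeta}
+\frac1{2\pi}\int_{-1}^1\bigl[L(\zeta,i\eta)+L^*(\zeta,-i\eta)\bigr]d\sigma(\eta).
\end{equation}
For real $\zeta\neq0$ the first term is imaginary, because $\sigma$ is even. We arrive at the exact identity
\begin{equation}\label{exact}
\E Z_k-k-\tfrac12=\frac1{2\pi^2}\re\int_{-1}^1\!\int_{-1}^1\bigl[L(\zeta,i\eta)+L^*(\zeta,-i\eta)\bigr]d\sigma(\zeta)\,d\sigma(\eta).
\end{equation}

The moments $\sigma_j=\int_{-1}^1\zeta^jd\sigma$ vanish for even $j$, including $j=0$. For odd $j$,
\[
|\sigma_j|=2\int_0^1\Bigl(\frac{1-a}{1+a}\Bigr)^{j/2}da\le2\int_0^\infty e^{-ja}da=\frac2j ,
\qquad |\sigma_1|=\pi-2 .
\]
Apply the Grunsky inequality (\ref{grunsky}) to $L$ and $L^*$, first contracting their arguments by a factor less than one and then passing to the limit by (\ref{koebe}). The modulus of (\ref{exact}) is at most
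\[
\frac1{\pi^2}\sum_{j\ge1}\frac{\sigma_j^2}{j}\le\frac{(\pi-2)^2+4(3^{-3}+5^{-3}+\cdots)}{\pi^2}<\frac{1.52}{\pi^2}<\frac16 .
\]
This proves the first inequality in (\ref{key}).

\section{Raney distributions}

For a probability measure $\mu$ on $(0,\infty)$ put $t_\mu(z)=\int\frac{z}{z-x}\,d\mu(x)$. This function maps the negative axis monotonically onto $(0,1)$, and the lower half-plane into $\HH$. Define $m_\mu$ on $(0,1)$ by
\begin{equation}\label{Sdef}
z=\frac{t}{t-1}\,e^{m_\mu(t)},\qquad t=t_\mu(z).
\end{equation}
Then $e^{-m_\mu(t)}$ is the $S$--transform at $t-1$, so $m_\mu$ is additive under free multiplicative convolution.

We use the following facts about the Raney distribution \cite[Sec.~2]{FL}. Its support is $[0,K]$ with $K=p^p/(p-1)^{p-1}$, and $t=t_\mu(z)$ solves $t^{p/r}=z(t^{1/r}-1)$. For $0<x<K$ the boundary value $t_\mu(x-i0)$ exists and has imaginary part $\pi xW_{p,r}(x)>0$. Thus $m_\mu$ is
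\begin{equation}\label{m}
m(t)=\bigl(\tfrac pr-1\bigr)\log t+\log(1-t)-\log(1-t^{1/r}).
\end{equation}

\medskip\noindent{\it The ensemble.}
Let $r\ge1/2$. For $t\in\HH$ the argument of $t^{1/r}$ lies in $(0,2\pi)$, so (\ref{m}) with principal branches is analytic in $\HH$. Its imaginary part is bounded and vanishes on the positive axis. At $t=-a+i0$ it equals $\pi\kappa(a)$, where
\[
\kappa(a)=\frac pr-1-\frac1\pi\arg\bigl(1-a^{1/r}e^{i(\pi-0)/r}\bigr).
\]
This function is positive, lies between $p/r-1$ and $(p-1)/r$, and tends to the latter as $a\to\infty$. The Poisson formula and $m(1)=\log r$ give
\begin{equation}\label{mk}
m(t)=\log r+\int_0^\infty\Bigl(\frac1{1+a}-\frac1{t+a}\Bigr)\kappa(a)\,da .
\end{equation}
Define $\alpha_j$, $b_j$ and $c_n$ by
\begin{equation}\label{bj}
N\int_0^{\alpha_j}\kappa(a)\,da=j,\qquad b_j=\lceil N\alpha_j\rceil,\qquad
c_n=r\exp\int_0^{\alpha_n}\frac{\kappa(a)\,da}{1+a},
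\end{equation}
and put
\begin{equation}\label{X}
X_{p,r}=\lim_{n\to\infty}\sqrt{c_n}\;T_{b_n}\cdots T_{b_1},\qquad
M(z)=\lim_{n\to\infty}c_n^z\prod_{j=1}^n\frac{b_j}{z+b_j}.
\end{equation}

Both limits exist. For fixed $N,p,r$ the $b_j$ grow linearly and $\log(c_j/c_{j-1})=1/b_j+O(j^{-2})$, which settles $M$. Moreover $\E T_b=\theta_b\mathbf 1$ with $\theta_b=1-\frac1{2b}+O(b^{-2})$, and $\E T_b^2=(1-\frac1{N+b})\mathbf 1$. The products of the matrices $T_{b_j}/\theta_{b_j}$ therefore form an $L^2$-bounded martingale, while $\sqrt{c_n}\prod_{j\le n}\theta_{b_j}$ converges. So the first limit exists almost surely.

For $p=s+1$, $r=1$ we have $\kappa=s$, $b_j=\lceil j/s\rceil$ and $M(z)=[N^{-z}\Gamma(1+z)]^s$. By (\ref{gin}), the singular values of $X_{s+1,1}$ have the same law as those of $N^{-s/2}G_1\cdots G_s$. The main result below therefore contains Theorem \ref{t1}.

\begin{theorem}\label{t2}
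Let $p>1$, $1/2\le r\le p$ and $N\ge1$. The mean density of the squared singular values of $X=X_{p,r}$ is
\begin{equation}\label{dens}
W^{(N)}_{p,r}(x)=\frac1{2\pi iN}\sum_{k=0}^{N-1}\int_{-i\infty}^{i\infty}x^{-z-1}\,\frac{M(k+z)}{M(k)}\prod_{\substack{0\le j<N\\ j\ne k}}\Bigl(1+\frac z{k-j}\Bigr)dz .
\end{equation}
The bounds (\ref{mean}) and (\ref{rigid}) hold with $F=F_{p,r}$, and $C$ does not depend on $p$, $r$ or $N$.
\end{theorem}

To prove (\ref{dens}), let $x_i$ be the eigenvalues of $Y^\dagger Y$ for finite $n$. By (\ref{qk}),
\[
\E\sum_i(c_nx_i)^z=\sum_kc_n^z\frac{B(k)}{B(k+z)}\prod_{j\ne k}\Bigl(1+\frac z{k-j}\Bigr).
\]
On the imaginary axis this converges to a continuous function. The limit decays faster than any power, since $|B(k)/B(k+z)|$ decreases with $n$. L\'evy's continuity theorem and Fourier inversion give (\ref{dens}). For the two bounds we transfer Lemma \ref{l1} from the discrete data $V$ to continuous data.

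\medskip\noindent{\it Comparison with the limiting law.}
Let $c>0$, and let $\nu$ be a measure of mass $n/N$ on a bounded part of $(0,\infty)$, with at most finitely many atoms. For $t\in\HH$ put
\begin{equation}\label{Psi}
\hat m(t)=\log c-\int\frac{d\nu(a)}{t+a},\quad H(t)=\log\frac t{t-1}+\hat m(t),\quad
\Psi_x(t)=-\frac1\pi\im\int_0^t\bigl(H(t')-\log x\bigr)dt' .
\end{equation}
Direct integration gives
\[
U_0(z):=N\Psi_x(z/N)=\mathcal P[V_0](z)-\frac{y\im z}\pi,
\]
where $y=\log(c/x)$ and $V_0(\xi)=\min(N,\xi_+)+N\nu\{a:Na<-\xi\}$.

\begin{lemma}\label{l2}
Suppose that $V_0(\xi+1)-1\le V(\xi)\le V_0(\xi)+1$ for almost all $\xi$, and that $\Psi_x$ has a critical point in $\HH$ with value $A\in(0,1)$. Then $Z=\cN_{\sqrt c\,Y}(x)$ satisfies
\[
|\E Z-NA|\le\tfrac{13}6,\qquad\mathbb P\bigl(|Z-NA|>C\log(2N)+\tau\bigr)\le2e^{-\tau}.
\]
\end{lemma}

Indeed, at the critical point $H(t)=\log x$. The imaginary part of $t(H(t)-\log x)=0$ gives
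\[
y=\int_0^1\frac{a\,da}{|t-a|^2}+\int\frac{a\,d\nu(a)}{|t+a|^2}>0 .
\]
Let $U_k$ be (\ref{U}) at $y_k$. If $y_k\ge y$, then $U_k\le U_0+1$, and Appendix C gives $k+\frac12\le NA+1$. If $y_k\le y$, then $U_0(z+1)\le U_k(z)+1$, and it gives $NA\le k+\frac32$. Consequently
\[
Z\le Z_k\ \text{ if }\ k+\tfrac12>NA+1,\qquad Z\ge Z_k\ \text{ if }\ k+\tfrac12<NA-1 .
\]
The nearest such half-integers lie within distance $2$ of $NA$. If one falls outside $(0,N)$, we use $0\le Z\le N$ instead. The lemma now follows from (\ref{key}) and Markov's inequality.

Next we identify the critical value. Suppose that $m_\mu$ has the form (\ref{mk}) or the form of $\hat m$, and build $H$ and $\Psi_x$ from it. By (\ref{Sdef}) and analytic continuation, $H(t_\mu(z))=\log z$ for $\im z<0$. The function $\int_0^{t_\mu(z)}(H(t')-\log z)\,dt'$ has derivative $-t_\mu(z)/z$ and is real on the negative axis. Its imaginary part is therefore $-\int(\pi+\arg(z-x'))\,d\mu(x')$. Hence, whenever $t=t_\mu(x-i0)$ exists in $\HH$,
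\begin{equation}\label{value}
t\text{ is a critical point of }\Psi_x,\qquad\Psi_x(t)=\mu((0,x]).
\end{equation}

We now finish the proof of Theorem \ref{t2}. Take $c=c_n$ and $d\nu=\kappa(a)\,da$ on $(0,\alpha_n)$. The inequalities for $V$ in Lemma \ref{l2} follow from $N\alpha_j\le b_j<N\alpha_j+1$. By (\ref{mk}), $\hat m\to m$ uniformly on bounded subsets of $\HH$ as $n\to\infty$.

Fix $0<x<K$. By (\ref{value}) and Hurwitz's theorem, for large $n$ the function (\ref{Psi}) has a critical point whose value tends to $F_{p,r}(x)$. By (\ref{X}) and (\ref{dens}), the counting variables at $x$ converge almost surely. So the conclusions of Lemma \ref{l2} hold for $\cN_X(x)$ with $A=F_{p,r}(x)$. Monotonicity extends the bound on the mean to all $x$, which is (\ref{mean}). A union bound over the $N$ points with $NF_{p,r}(x)=k+\frac12$, together with monotonicity between them, gives (\ref{rigid}).

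\medskip\noindent{\it The range $r<1/2$.}

\begin{theorem}\label{t3}
Let $p>1$ and $0<r<1/2$.

a) The mean distribution of the squared singular values of $\sqrt c\,T_{b_n}\cdots T_{b_1}$ does not converge to $W_{p,r}$ as $N\to\infty$, however $c$, $n$ and the $b_j$ depend on $N$.

b) Let $p'=1+(p-1)/r$, and let $D$ be a diagonal matrix with independent {\rm Beta}$(r,1-r)$ entries, independent of $X_{p',1}$. The empirical distribution of the squared singular values of $X_{p',1}D^{1/2}$ converges weakly to $W_{p,r}$ in probability.
\end{theorem}

To prove a), we may assume $n>N$, since factors with very large $b$ are arbitrarily close to the identity in probability. Take $\nu=N^{-1}\sum_j\delta_{b_j/N}$ in (\ref{Psi}), for which the inequalities for $V$ in Lemma \ref{l2} hold. Then $\hat m$ is a {\sl Pick function} on $(0,1)$: it is real there and continues analytically to $\HH$ with nonnegative imaginary part. By Bercovici and Voiculescu \cite[Sec.~6]{BV}, every such function equals $m_\mu$ for some probability measure $\mu$ on $(0,\infty)$. Call this measure $\mu_N$.

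If $t_{\mu_N}(x-i\varepsilon)\to\infty$ as $\varepsilon\to0$, then $x=c$, because $H(t)=\log c+(1-n/N)/t+O(t^{-2})$. An atom at $c$ would have the negative mass $1-n/N$. Thus $\mu_N$ is absolutely continuous, and (\ref{value}) applies at $\mu_N$-almost every $x$. By Lemma \ref{l2} and monotonicity, the mean distribution function is everywhere within $13/(6N)$ of that of $\mu_N$.

Convergence to $W_{p,r}$ would therefore imply $m_{\mu_N}\to m$ pointwise on $(0,1)$. Pick functions on an interval are closed under finite pointwise limits, by Loewner's theorem. So $e^{-m(t)}=t^{1-p/r}(1-t^{1/r})/(1-t)$ would have no zeros in $\HH$. But it vanishes at $e^{2\pi ir}\in\HH$. This proves a).

For b), the Beta$(r,1-r)$ law has $t_\mu(z)=(1-1/z)^{-r}$, so its $m_\mu$ is (\ref{m}) with $p=1$. The function belonging to $W_{p',1}$ is $\frac{p-1}r\log t$, and the sum of the two is (\ref{m}). The law of $X_{p',1}^\dagger X_{p',1}$ is invariant under unitary conjugation, and its spectral distribution converges to $W_{p',1}$ by Theorem \ref{t2}. Cutting its spectrum off just above the limiting support is a change of rank $o(N)$ in probability. For bounded independent positive matrices, one of them unitarily invariant, the limiting law of the product is the free multiplicative convolution of the limiting laws \cite{VDN}. This proves b).

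\section{Concluding remarks}

Theorems \ref{t2} and \ref{t3} answer the question of \cite{PZ} for all $p>1$ and $0<r\le p$. The elementary factors of Ginibre matrices suffice exactly when $r\ge1/2$.

The bound (\ref{mean}) is optimal up to its constant for every $N$. As $s\to\infty$ with $N$ fixed, the $s$-th root of the smallest level of $N^{-s/2}G_1\cdots G_s$ tends to $e^{-\gamma_E}/N$, where $\gamma_E$ is Euler's constant \cite{Fo13}. On the other hand, $F_{s+1,1}(\xi^s)\to\xi$ for $0<\xi<1$ \cite{HM}. Taking $\xi$ just below $e^{-\gamma_E}/N$ shows that $13/6$ cannot be replaced by a number smaller than $e^{-\gamma_E}\approx0.56$. The order $\log N$ in (\ref{rigid}) is that of the optimal rigidity known for $s=1$ \cite{LY}.

We have not determined the best constant in (\ref{mean}), and we prove no rate of convergence for the ensemble of Theorem \ref{t3}b).

\appendix

\section{Two facts on univalent functions}

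Let $h:\DD\to\HH$ be univalent. Let $\mathcal L=\sum_{j,l\ge0}d_{jl}\zeta^j\omega^l$ be either of the functions (\ref{L}), and put $\lambda(\zeta)=1-\log(1-|\zeta|)$. Then
\begin{gather}
\Bigl|\sum_{j,l\ge1}d_{jl}\,a_ja'_l\Bigr|^2\le\sum_{j\ge1}\frac{|a_j|^2}j\sum_{l\ge1}\frac{|a'_l|^2}l,\label{grunsky}\\
|\partial_\zeta\mathcal L|\le\frac5{1-|\zeta|},\qquad|\mathcal L(\zeta,\omega)-\mathcal L(0,0)|\le5\lambda(\zeta)+5\lambda(\omega).\label{koebe}
\end{gather}

For $L$, (\ref{grunsky}) is the classical Grunsky inequality \cite[Sec.~4.3]{Du}. For $L^*$ it is the version for two maps with disjoint images, which can be seen as follows. After conformal changes of variable, $\pi^{-1}\partial_\zeta\partial_\omega L^*$ becomes the kernel $\pi^{-1}(z-z')^{-2}$ between $h(\DD)$ and its mirror image. Up to sign this is a restriction of the Beurling transform, which is unitary on $L^2(\mathbb C)$. Its matrix $(\sqrt{jl}\,d_{jl})$, taken between the orthonormal functions $\sqrt{j/\pi}\,\zeta^{j-1}$ and their conjugates, is therefore a contraction.

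By Koebe's one-quarter theorem, $|h'(\zeta)|/|h(\zeta)-z|\le4/(1-|\zeta|^2)$ for $z\notin h(\DD)$. This bounds $\partial_\zeta L^*$. It also bounds $\partial_\zeta L=h'(\zeta)/(h(\zeta)-h(\omega))-1/(\zeta-\omega)$, by the maximum principle in $\omega$. The same holds with the variables exchanged, and integration completes the proof of (\ref{koebe}).

\section{Fluctuations of the counting function}

We keep the notation of Lemma \ref{l1}. We show that $Z=Z_k$ is distributed as a sum of independent Bernoulli variables and that $\operatorname{Var}Z\le C\log(2N)$. Since $e^a\le1+a+a^2$ for $|a|\le1$, it follows that $\E e^{\pm(Z-\E Z)}\le e^{\operatorname{Var}Z}\le(2N)^C$.

\medskip\noindent{\it Bernoulli decomposition.}
This property is standard for Hermitian determinantal kernels, but ours is not Hermitian. We first note that a real piecewise polynomial $\phi\not\equiv0$ on $(0,1)$, orthogonal to all $q_k$, changes sign at least $N$ times. Suppose it does not. For generic $x_1<\dots<x_{N-1}$, the function $\det[q_k(x_1),\dots,q_k(x_{N-1}),q_k(x)]$ is a nonzero combination of the $q_k$. By (\ref{joint}), its product with $\prod(x-x_i)$ is nonnegative. Normalize its coefficients, and let the $x_i$ tend to the sign changes of $\phi$, the surplus ones tending to $0$. A subsequential limit is a nonzero analytic combination $q$ for which $q\phi$ has constant sign. This contradicts orthogonality.

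Put $x_0=e^{-y}$, and suppose that $\E a^Z=0$ for some complex $a\notin(-\infty,0]$. Let $\psi=a$ on $(0,x_0)$ and $\psi=1$ on $(x_0,1)$. Since $\E a^Z=\det[\int x^jq_k\psi]$, there is a polynomial $Q\ne0$ of degree less than $N$ such that $Q\psi$ is orthogonal to all $q_k$. Hence $\re(e^{i\theta}Q\psi)$ changes sign at least $N$ times for almost every $\theta$.

Now average over $\theta\in[0,\pi)$. Away from $x_0$, the mean number of sign changes is the same as for $\re(e^{i\theta}Q)$. It is at most $N-1$, and at most $N-2$ if $Q(x_0)=0$. If $Q(x_0)\ne0$, a change at $x_0$ occurs only for the fraction $|\arg a|/\pi<1$ of the angles. In both cases the total mean is less than $N$, a contradiction. So the polynomial $\E a^Z$ has only nonpositive real zeros, which is the Bernoulli decomposition.

\medskip\noindent{\it A formula for the variance.}
From (\ref{qk}) and (\ref{joint}),
\[
\operatorname{Var}Z=\E Z-\frac1{(2\pi i)^2}\oint_\Gamma\oint_\Gamma\Phi(z)\Phi(z')\Bigl(\frac{u(z)-u(z')}{z-z'}\Bigr)^2dz\,dz' .
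\]
Take the $z$-contour inside the $z'$-contour and expand the square. In the terms with $u(z)^2$ and $u(z')^2$, the other integration gives $\Phi'-v'$ and $-v'$, respectively. With $g=\Phi u$ we obtain
\begin{gather*}
\operatorname{Var}Z=\frac1{2\pi i}\oint_\Gamma\Theta+2J,\\
\Theta=-u\,d\Phi-\Phi u^2d\Phi+2\Phi u^2dv,\qquad
J=\frac1{(2\pi i)^2}\oint\!\oint\frac{g(z)g(z')}{(z-z')^2}\,dz\,dz' .
\end{gather*}

Put $\Lambda=\log(2\im w/|h'(0)|)$, which is nonnegative by the Schwarz lemma. The equation $\im f'(w)=0$ reads $\sum|w-j|^{-2}=\sum|w+b_j|^{-2}$, so $|f''(w)|\le2N/(\im w)^2$. By (\ref{h}), $|f''(w)||h'(0)|^2=4$. Therefore $\Lambda\le\frac12\log(2N)$, and it suffices to show that both terms of the variance are $O(1+\Lambda)$. All implied constants below are absolute.

Call a function on one of the four radii $(0,\pm1)$, $(0,\pm i)$ {\sl tame} if it is $O(\lambda^C)$ and its derivative is $O(\lambda^C/(1-|\zeta|))$. Sums and products of tame functions are tame. The one-sided values of $\cU\circ h$ are tame on all four radii. For the second term of (\ref{Uh}) this follows from (\ref{koebe}) and $\int d\sigma=0$. The first term does not depend on $h$, and near its cut it is an analytic multiple of a logarithm plus an analytic function. The same argument applies to $\cV\circ h$.

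On the real radii $\Phi\circ h=i\sigma(|\zeta|)$, and on the imaginary radii $1/\Phi\circ h=-i\sigma(|\zeta|)$. Here $\sigma\le2(1-|\zeta|)$ and $|\sigma'|\le4$. So a one-form built from tame functions has total variation $O(1)$ on a real radius if it contains a factor $\Phi$ or $d\Phi$, and on an imaginary radius if it contains a factor $1/\Phi$. Mirror images are handled by conjugation.

\medskip\noindent{\it The single integral.}
By the last remark, $\Gamma_{\rm out}$ contributes $O(1)$. On $\gamma$ substitute $u=1/\Phi-\tilde u$ and $v=\Phi-\tilde v$:
\[
\Theta=\bigl[(\Phi\tilde u^2-\tilde u)\,d\Phi-2\Phi\tilde u^2d\tilde v\bigr]-\frac{2\,d\tilde v}\Phi+4\tilde u\,d\tilde v .
\]
Move the bracket to the arc of $\Gamma_*$ through $k$, and the next term to the arc of $\Sigma_*$ through $-b$. No pole is crossed, and both contribute $O(1)$.

For the last term let $\vartheta(z)=\int_\gamma dz'/(z-z')$, a branch of $\log\frac{z-\bar w}{z-w}$. Inserting the Cauchy integrals for $\tilde u$ and $\tilde v'$ and using partial fractions,
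\[
\int_\gamma\tilde u\,d\tilde v=\frac1{(2\pi i)^2}\int_{\Gamma_*}\!d\Phi(z)\int_{\Sigma_*}\frac{dz'}{\Phi(z')}\,\frac{\vartheta(z')-\vartheta(z)}{z-z'}
=\frac1{2\pi i}\Bigl[\int_{\Sigma_*}\vartheta\,\frac{d\cV}\Phi+\int_{\Gamma_*}\vartheta\,\cU\,d\Phi\Bigr].
\]
The integrals converge absolutely, since the curves meet transversally. Their sum is unchanged when a constant is added to $\vartheta$.

Outside the open second quadrant, $\vartheta(h(\zeta))=L^*(\zeta,0)-L(\zeta,0)-\log\zeta$ up to an imaginary constant. After subtracting a suitable imaginary constant, we thus have $|\vartheta\circ h|\le\Lambda+C\lambda+|\log|\zeta||$ on the four radii. The subtraction preserves the symmetry $\vartheta(\bar z)=-\overline{\vartheta(z)}$, so the bound also holds on the mirror images. Hence $\int_\gamma\tilde u\,d\tilde v=O(1+\Lambda)$.

\medskip\noindent{\it The double integral.}
The only poles of $g$ are the $-b_j$. We move both contours to $\Gamma_*$ and integrate by parts:
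\[
J=-\frac1{4\pi^2}\int_{\Gamma_*}\!\int_{\Gamma_*}\log(z'-z)\,dg(z)\,dg(z') .
\]
The branch is continuous for $z'\in\Gamma_*$ and $z$ inside $\Gamma_*$, and $z$ approaches the contour from inside. We have $g=-\Phi\,\cU$ on $\Gamma_{\rm out}$ and $g=1-\Phi\,\cU$ on the rest of $\Gamma_*$. So $dg$ has density $O(\lambda^C)$ in $\zeta$, with mass $-1$ on the upper half of $\Gamma_*$ and $+1$ on the lower half.

By (\ref{koebe}), on each of the four products of halves the logarithm equals a constant plus $O(\lambda(\zeta)+\lambda(\zeta')+|\log|\zeta-\zeta'||)$. The real part of the constant is $\log|h'(0)|$ for equal halves and $\log(2\im w)$ for opposite halves. Since $J$ and the masses are real, $J=\Lambda/(2\pi^2)+O(1)$. This completes the proof of Lemma \ref{l1}.

\section{Comparison of saddle values}

Consider functions $U=\mathcal P[V]-y\im z/\pi$ with $y>0$. We assume that $V$ has finitely many jumps, equals $n$ far to the left, decreases weakly to $0$, and then increases weakly, being equal to $N$ far to the right. We claim that if two such functions $U$, $\hat U$ have critical points in $\HH$ with values $A,\hat A\in(0,N)$, then
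\begin{equation}\label{comp}
U\le\hat U+1\quad\text{implies}\quad A\le\hat A+1 .
\end{equation}

Call a level $a<N$ {\sl passable} if the far left and far right parts of the real axis border the same component of $\{U>a\}$. We show that $a$ is passable exactly when $a<A$.

The set $\{V>A\}$ consists of two half-lines. The interior of each has a connected one-sided neighbourhood contained in $\{U>A\}$. Since $U$ is bounded above, the maximum principle with finitely many exceptional boundary points shows that every component of $\{U>A\}$ contains one of these two neighbourhoods.

At the critical point there are at least two sectors with $U>A$, separated by sectors with $U<A$. They lie in different components. Otherwise a Jordan curve on which $U\ge A$ would enclose points with $U<A$, against the minimum principle. So the left and right components are distinct, and both have the critical point on their boundary. Hence no level $a\ge A$ is passable, and every level $a<A$ is.

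If $a$ is passable for $U$ and $U\le\hat U+1$, then $a-1$ is passable for $\hat U$. This proves (\ref{comp}).

\end{document}
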